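\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ms}{\mathsf}
\newcommand{\wh}{\widehat}
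\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large\textbf{Baxterizations of the $R$-matrices of quantized enveloping algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\textsc{Abstract.} We solve the Baxterization problem for the $R$-matrix of an irreducible representation of $U_q(\mfg)$, where $\mfg$ is a simple Lie algebra. If $q$ is not a root of unity, every non-trivial way of inserting a spectral parameter comes from an action of a twisted or untwisted quantum affine algebra. This is deduced from a structure theorem for solutions of the Yang-Baxter equation with a diagonal constant term. As an application, for transcendental $q$, we list the irreducible representations which can be Baxterized and count their Baxterizations.
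\end{quote}

\tableofcontents

\section{Introduction}

The Yang-Baxter equation comes in two forms. Its constant solutions give representations of the braid groups, while its solutions with a spectral parameter give commuting transfer matrices and solvable lattice models. A solution of the first kind is obtained from one of the second kind by letting the multiplicative parameter tend to zero. The problem of going in the opposite direction was raised by V.~Jones \cite{Jo}, who called it Baxterization: given a constant solution $R$, does there exist a non-trivial solution $R(z)$ with $R(0)=R$, and what are all such solutions? In this paper, we answer these questions for the constant solutions attached to the irreducible representations $V(\la)$ of the quantized enveloping algebra $U_q(\mfg)$ of a complex simple Lie algebra.

There are two classical constructions. The first makes an ansatz for $R(z)$ when the braiding has few eigenvalues, as for the Hecke and Birman-Murakami-Wenzl algebras: see \cite{Jo,CGX}. The second, due to M.~Jimbo \cite{Ji1,Ji2}, applies when the action of $U_q(\mfg)$ extends to a quantum affine algebra; it was developed further in \cite{ZGB} and, for twisted algebras, in \cite{DGZ}. Both give only sufficient conditions. The failure of an ansatz, or the absence of an affine action, does not exclude a Baxterization of some other origin. For $\mfg=\mfsl_2$, A.~Bytsko \cite{By} found all regular $U_q(\mfsl_2)$-invariant solutions of spin at most $3/2$. To the best of our knowledge, a converse to Jimbo's construction has not been available in general.

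We prove three main results. The first, Theorem \ref{T:diag}, assumes no Lie algebra and no quantum group. It concerns formal solutions $R(z)$ whose constant term is a diagonal matrix of the form $q^{(\mu,\nu)}$, and states that such a solution determines a Cartan matrix, with components of finite or affine type, together with a representation of the associated quantum group. The solution is the $R$-matrix of that representation multiplied by a factor with coefficients in its commutant. After a diagonal twist, this covers every solution whose constant term is diagonal with positive entries (Corollary \ref{C:pos}). The second result, Theorem \ref{T:bax}, is the converse to Jimbo's construction, for all finite-dimensional modules. We do not suppose that $R(z)$ is invariant, regular, unitary, convergent or quasi-classical. The third result, Theorem \ref{T:list}, lists the modules $V(\la)$ which can be Baxterized and counts their Baxterizations. For instance, there is no such module in type $\ms E_8$, and there is exactly one in each of the types $\ms F_4$ and $\ms G_2$.

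One step of our argument is borrowed from the paper \cite{GRW} of N.~Guay, V.~Regelskis and C.~Wendlandt on presentations of Yangians. In the proof of Theorem 2.6 in \textit{loc.~cit.}, the defect of the one difficult relation is never computed: it is shown to be primitive, and is then located by its weight. We use this principle in Lemma \ref{L:rad}, where it shows that the higher relations of a quantum group hold automatically. In the proof of Theorem \ref{T:diag}, we examine the first coefficient at which an unknown solution differs from a known one. The tensor factors of that defect behave as skew-primitive elements do, in that they commute with the opposite Chevalley generators. Those of weight zero are then central, and the others form new Chevalley generators. Section \ref{S:irr} uses two devices which have counterparts in \cite{GRW}: reduction to fundamental modules, and the extension of an action by examining the constituents of $\mfg\ot V$ (see Theorem 4.5 and Proposition 3.4 therein).

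Several other works are close to ours. Affine Dynkin diagrams arise from the classical Yang-Baxter equation in \cite{BD}. C.~Fr{\o}nsdal \cite{Fr} obtained the relations of a quantum group from the Yang-Baxter equation, assuming from the start that $R$ is a series of the standard shape in a prescribed set of generators; the point of Theorem \ref{T:diag} is that this shape is forced. Constructions of quantum groups by adjoining one node at a time are due to S.~Majid \cite{Ma} and M.~Rosso \cite{Ro}, and characterizations of quantum groups among Hopf algebras appear in \cite{Ro,AS}. Most of the solutions in Theorem \ref{T:list} are known individually \cite{Ji1,Ji2,ZGB,DGZ}. Moreover, a large part of the list of modules which carry an untwisted affine action can be extracted from the theory of minimal affinizations \cite{Ch,CP2,Nao}. We give one argument for all types, whose main step (Lemma \ref{L:cas}) is a variant of the tensor product graph method of \cite{ZGB}.

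Section \ref{S:diag} treats solutions with a diagonal constant term, and Section \ref{S:bax} applies the result to Baxterizations. In these sections, roots of unity are the only excluded parameters. In Section \ref{S:irr}, we take $q$ transcendental. For reducible modules, the factor with coefficients in the commutant can be any solution with constant term $1$ in that algebra, and we do not classify these factors.

\section{Solutions with a diagonal constant term}\label{S:diag}

\subsection{The Yang-Baxter equation}

Let $V$ be a finite-dimensional complex vector space. By a \emph{solution} we mean a series $R(z)\in\End(V\ot V)[[z]]$ such that
\begin{equation}\label{YBE}
R_{12}(z)\,R_{13}(zw)\,R_{23}(w)=R_{23}(w)\,R_{13}(zw)\,R_{12}(z).
\end{equation}
The \emph{first legs} of $X\in\End V\ot\End V$ are the operators $(\mathrm{id}\ot\xi)(X)$ with $\xi\in(\End V)^*$. Its \emph{second legs} are defined similarly.

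Let $\mfa$ be a real vector space with a non-degenerate symmetric bilinear form, not necessarily definite. Suppose that $V=\bigoplus_{\mu\in\mfa}V_\mu$ and that the weights of $V$ span $\mfa$. Fix $\hbar\in\C$, write $q^t=e^{\hbar t}$, and assume that
\begin{equation}\label{gen}
q^t\neq1\ \text{ for every nonzero $t$ in the $\Q$-span of the numbers $(\mu,\nu)$, where $\mu,\nu$ are weights of $V$.}
\end{equation}
Let $K_\al$ act on $V_\mu$ by $q^{(\al,\mu)}$, and let $D$ act on $V_\mu\ot V_\nu$ by $q^{(\mu,\nu)}$. An operator on $V\ot V$ of weight zero is a sum of terms $a\ot b$, where $a$ has some weight $\al$ and $b$ has weight $-\al$. The formulas
\[
(a\ot b)^{\pm}_{13}=a\ot K_\al^{\pm1}\ot b
\]
define two homomorphisms from the algebra of such operators to $\End(V^{\ot3})$.

\begin{lemma}\label{L:red}
Let $\Psi(z)\in1+z\End(V\ot V)[[z]]$. Then $D\Psi(z)$ is a solution if and only if $\Psi(z)$ has weight zero and
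\begin{equation}\label{rYBE}
\Psi_{12}(z)\,\Psi^+_{13}(zw)\,\Psi_{23}(w)=\Psi_{23}(w)\,\Psi^-_{13}(zw)\,\Psi_{12}(z).
\end{equation}
\end{lemma}

\begin{proof}
At $w=0$, equation \eqref{YBE} says that $\Psi(z)$ commutes with $K_\mu\ot K_\mu$ for every weight $\mu$. By \eqref{gen}, this means that it has weight zero. In that case $D_{23}^{-1}\Psi_{13}D_{23}=\Psi^+_{13}$ and $D_{12}^{-1}\Psi_{13}D_{12}=\Psi^-_{13}$. Moving $D_{12}D_{13}D_{23}$ to the left on both sides turns \eqref{YBE} into \eqref{rYBE}.
\end{proof}

\subsection{Chevalley systems}

\begin{definition}
A Chevalley system on $V$ is a finite, possibly empty, family $\mcS=(\al_i,d_i,E_i,F_i)_{i\in I}$. Here $\al_i\in\mfa$ is nonzero, the degree $d_i$ is a positive integer, and $E_i,F_i\in\End V$ are nonzero operators of weights $\al_i,-\al_i$ such that
\begin{equation}\label{EF}
[E_i,F_j]=\del_{ij}\,(K_i-K_i^{-1}),\qquad\text{where }K_i=K_{\al_i}.
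\end{equation}
Its commutant $Z(\mcS)$ is the algebra of operators of weight zero which commute with all $E_i$ and $F_i$.
\end{definition}

Replacing $(E_i,F_i)$ by $(t_iE_i,t_i^{-1}F_i)$ will be called \emph{rescaling}. Replacing every $(\al_i,E_i,F_i)$ by $(-\al_i,F_i,E_i)$ also gives a Chevalley system, so the statements below have mirror images, which we use freely. Our coproduct is
\begin{equation}\label{cop}
\Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad\Delta(F_i)=F_i\ot1+K_i^{-1}\ot F_i,\qquad\Delta(K_i)=K_i\ot K_i.
\end{equation}
Spaces of linear maps between modules are modules for the action $u\cdot X=u_{(2)}XS^{-1}(u_{(1)})$. Explicitly,
\begin{equation}\label{ad}
F_i\cdot X=[F_i,X]K_i,\qquad E_i\cdot X=E_iX-K_iXK_i^{-1}E_i.
\end{equation}

\begin{lemma}\label{L:sl2}
Let $\mcS$ be a Chevalley system. Then $(\al_i,\al_i)\neq0$ for all $i$. Setting $\langle\ga,\al_i^\vee\rangle=2(\ga,\al_i)/(\al_i,\al_i)$, we have:
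\begin{enumerate}
\item[(i)] If a nonzero operator $X$ of weight $\ga$ commutes with $F_i$, then $\langle\ga,\al_i^\vee\rangle\in\Z_{\le0}$. If this integer is zero, then $X$ also commutes with $E_i$.
\item[(ii)] The $\al_i$ are distinct, and $(\langle\al_j,\al_i^\vee\rangle)_{i,j\in I}$ is a generalized Cartan matrix whose components are of finite or affine type. Generators belonging to different components commute.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\al_i,\al_i)=0$, then $E_i$ and $F_i$ preserve the eigenspaces of $K_i$. Taking the trace of \eqref{EF} on each of them gives $K_i^2=1$. By \eqref{gen}, $\al_i$ is then orthogonal to all weights, which is impossible.

Thus $E_i$, a multiple of $F_i$, and $K_i$ define an action of $U_{q_i}(\mfsl_2)$, where $q_i=q^{(\al_i,\al_i)/2}$ is not a root of unity. It is of type $1$ by \eqref{gen}. By \eqref{ad}, the operator $X$ in (i) is a lowest weight vector of the finite-dimensional module $\End V$, and (i) follows.

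Applying (i) to $X=E_j$, together with its mirror image, gives all of (ii) except the assertion about the type. The reflections $s_i$ in the $\al_i$ permute the weights of $V$, so they generate a finite group. The numbers $\langle\al_j,\al_i^\vee\rangle$ are unchanged if we compute them with a positive definite form invariant under this group. Hence the Cartan matrix has a positive semi-definite symmetrization, and its components are finite or affine \cite[Chapter 4]{Kac}.
\end{proof}

Let $\mathbf f'$ be the free algebra on symbols $e_i$, $i\in I$, graded by $\Z_{\ge0}^I$. It is a braided Hopf algebra for the braiding $q^{(\al_i,\al_j)}$, the $e_i$ being primitive. Let $\mcI$ be the radical of its standard bilinear form and set $\mathbf f=\mathbf f'/\mcI$; see \cite[\S1.2]{Lu}. The radical is a graded Hopf ideal which contains the quantum Serre elements.

\begin{lemma}\label{L:rad}
The homomorphisms $\mathbf f'\to\End V$ given by $e_i\mapsto E_i$ and by $e_i\mapsto F_i$ vanish on $\mcI$.
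\end{lemma}

\begin{proof}
It suffices to treat the first one, which we denote by $x\mapsto x^+$. The algebra $\mathbf f$ is the tensor product of the algebras attached to the components of the Cartan matrix, so by Lemma \ref{L:sl2}(ii) we may assume that there is one component. All the $(\al_i,\al_i)$ then have the same sign $\varepsilon$.

Suppose that $x\in\mcI$ is homogeneous of degree $\nu=(\nu_i)$, that $x^+\neq0$, and that the height $\sum\nu_i$ is minimal. Set $\be=\sum\nu_i\al_i$. The elements of $\mcI$ of smaller height generate a Hopf ideal $\mcI'$. We have $x\notin\mcI'$, and $x$ is primitive modulo $\mcI'$. Therefore the square of the braided antipode fixes $x$ modulo $\mcI'$. The antipode sends $e_{i_1}\cdots e_{i_m}$ to $(-1)^mq^{\sum_{a<b}(\al_{i_a},\al_{i_b})}e_{i_m}\cdots e_{i_1}$, so \eqref{gen} yields
\begin{equation}\label{S2}
(\be,\be)=\sum_i\nu_i\,(\al_i,\al_i).
\end{equation}
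On the other hand, \eqref{EF} gives $[x^+,F_j]=r_j(x)^+K_j-K_j^{-1}\,{}_jr(x)^+$, where $r_j$ and ${}_jr$ are the skew derivations of \cite[1.2.13]{Lu}. They preserve $\mcI$ and lower the height, so $x^+$ commutes with every $F_j$. By Lemma \ref{L:sl2}(i), $\varepsilon(\be,\al_j)\le0$ for all $j$. Hence $\varepsilon(\be,\be)\le0$, contradicting \eqref{S2}.
\end{proof}

Thus $V$ is a module over the quantum double built from $\mathbf f$. We recall the standard output of the double construction in the form that we need; its proof is the same for numerical and for formal $q$.

\begin{proposition}[\cite{Dr}, \S13; \cite{Lu}, \S\S4.1, 4.2, 32.2]\label{P:Theta}
The quasi-$R$-matrix has components $\Theta_\nu\in\mathbf f_\nu\ot\mathbf f_\nu$, $\nu\in\Z_{\ge0}^I$, where $\Theta_\nu$ depends only on the indices in the support of $\nu$. The components of heights $0$ and $1$ are $1\ot1$ and the $e_i\ot e_i$. Let the first factor act on $V$ through the $E_i$ and the second through the $F_i$. Then
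\[
\Theta_\mcS(z)=\sum_\nu z^{\sum_id_i\nu_i}\,\Theta_\nu\in\End(V\ot V)[[z]]
\]
satisfies \eqref{rYBE}.
\end{proposition}

The series $\Theta_\mcS(z)$ is unchanged by rescaling. If $\mcS_{<n}$ is the subsystem of indices with $d_i<n$, then
\begin{equation}\label{trunc}
\Theta_\mcS(z)\equiv\Theta_{\mcS_{<n}}(z)+z^n\sum_{d_i=n}E_i\ot F_i\pmod{z^{n+1}}.
\end{equation}

\subsection{From solutions to Chevalley systems}

\begin{theorem}\label{T:diag}
The solutions with $R(0)=D$ are exactly the series
\begin{equation}\label{fact}
R(z)=C(z)\,D\,\Theta_\mcS(z),
\end{equation}
where $\mcS$ is a Chevalley system on $V$ and $C(z)$ is a solution with constant term $1$ and coefficients in $Z(\mcS)\ot Z(\mcS)$. For each $n$, the subsystem $\mcS_{<n}$ is determined, up to rescaling and relabelling, by $R(z)$ modulo $z^n$.
\end{theorem}

\begin{proof}
Let $\mcS$ be a Chevalley system and write $\Theta=\Theta_\mcS$, $Z=Z(\mcS)$. Let $C(z)$ be any series with constant term $1$ and coefficients in $Z\ot Z$, and set $T=C\Theta$. Below, the subscripts $12$, $13$, $23$ always carry the arguments $z$, $zw$, $w$. Since $Z$ commutes with all $E_i,F_i,K_\al$, Proposition \ref{P:Theta} gives
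\begin{equation}\label{YPi}
T_{12}T^+_{13}T_{23}-T_{23}T^-_{13}T_{12}=Y\,\Pi,\quad\text{where}\quad Y=C_{12}C_{13}C_{23}-C_{23}C_{13}C_{12},\quad\Pi=\Theta_{12}\Theta^+_{13}\Theta_{23}.
\end{equation}
The series $\Pi$ is invertible and $C$ commutes with $D$. Hence \eqref{fact} is a solution if and only if $C(z)$ is one. Moreover, if $D\Psi$ has the form \eqref{fact}, then by \eqref{trunc}
\begin{equation}\label{uniq}
\Psi\,\Theta_{\mcS_{<n}}^{-1}\equiv C+z^n\sum_{d_i=n}E_i\ot F_i\pmod{z^{n+1}}.
\end{equation}
The legs of $C$ have weight zero, while the $\al_i$ are distinct and nonzero. So \eqref{uniq} determines the tensors $E_i\ot F_i$ with $d_i=n$, and the uniqueness statement follows by induction.

Now let $R=D\Psi$ be any solution with $R(0)=D$. We shall construct an increasing sequence of Chevalley systems, the $n$-th of which has the following property:
\begin{center}
$(\mathrm H_n)$\quad all $d_i<n$, and the coefficients of $z^k$, $k<n$, in $\Psi\Theta^{-1}$ belong to $Z\ot Z$.
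\end{center}
The empty system satisfies $(\mathrm H_1)$. Assume that $\mcS$ satisfies $(\mathrm H_n)$ and write $\Psi\Theta^{-1}\equiv C+z^nX$ modulo $z^{n+1}$, where $C$ is a polynomial of degree less than $n$. Then $\Psi\equiv T+z^nX$. Substituting in \eqref{rYBE} and using \eqref{YPi}, we obtain, modulo the ideal $(z^{n+1},w^{n+1})$,
\begin{equation}\label{master}
Y\,\Pi+z^n[X_{12},T_{23}]+w^n[T_{12},X_{23}]+z^nw^n\big([X_{12},X_{23}]+X^+_{13}-X^-_{13}\big)\equiv0.
\end{equation}

\medskip
\noindent\textit{Step 1}: The second legs of $X$ commute with all the $E_i$, and its first legs with all the $F_i$.
\medskip

By \eqref{master}, $Y$ lies in the ideal $(z^n,w^n)$. Reduce \eqref{master} modulo $w^n$, take the coefficient of $z^n$, and apply a linear form to the first factor. Since $\Pi=\Theta_{23}$ at $z=0$, we find that each second leg $b$ of $X$ satisfies
\begin{equation}\label{leg}
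[b\ot1,C(w)\Theta(w)]\equiv Y_b(w)\,\Theta(w)\pmod{w^n}
\end{equation}
for some $Y_b(w)\in(Z\ot Z)[w]$. Suppose that $b$ fails to commute with some $E_i$, and let $k<n$ be the least degree of such an index. By \eqref{trunc},
\[
[b\ot1,\Theta(w)]\equiv w^k\sum_{d_i=k}[b,E_i]\ot F_i\pmod{w^{k+1}}.
\]
Multiplying \eqref{leg} on the right by $\Theta(w)^{-1}$ therefore gives
\[
[b\ot1,C(w)]-Y_b(w)+w^k\sum_{d_i=k}[b,E_i]\ot F_i\equiv0\pmod{w^{k+1}}.
\]
The first two terms have weight zero in the second factor, whereas the $F_i$ have distinct nonzero weights. Hence $[b,E_i]=0$ whenever $d_i=k$, a contradiction. The statement about first legs follows in the same way from the coefficient of $w^n$ modulo $z^n$.

\medskip
\noindent\textit{Step 2}: Separation of \eqref{master} by weights.
\medskip

Write $X=X_0+\del$, where $X_0$ is the component of weight zero in both factors. By Step 1 and Lemma \ref{L:sl2}(i), $X_0\in Z\ot Z$. Replace $C$ by $C+z^nX_0$, and change $T$ and $Y$ accordingly. Then \eqref{master} holds with $\del$ in place of $X$. By Step 1, $\del_{12}$ commutes with $\Theta_{23}$ and $\del_{23}$ commutes with $\Theta_{12}$. Furthermore, $z^n\Pi\equiv z^n\Theta_{23}$ and $w^n\Pi\equiv w^n\Theta_{12}$. Multiplying on the right by $\Pi^{-1}$, we get
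\[
Y+z^n[\del_{12},C_{23}]+w^n[C_{12},\del_{23}]+z^nw^n\big([\del_{12},\del_{23}]+\del^+_{13}-\del^-_{13}\big)\equiv0\pmod{(z^{n+1},w^{n+1})}.
\]
Consider the weights in the first and third factors. In the four terms they are, respectively: both zero; nonzero and zero; zero and nonzero; both nonzero. Each term thus vanishes separately. As $C$ has degree at most $n$, we conclude that
\begin{equation}\label{three}
[\del_{12},C_{23}]=0,\qquad[C_{12},\del_{23}]=0,\qquad[\del_{23},\del_{12}]=\del^+_{13}-\del^-_{13}.
\end{equation}

\medskip
\noindent\textit{Step 3}: Enlargement of $\mcS$.
\medskip

Write $\del=\sum_sa_s\ot b_s$, where $a_s$ and $b_s$ have weights $\al_s\neq0$ and $-\al_s$, and each of the families $(a_s)$, $(b_s)$ is linearly independent. The last relation in \eqref{three} says that $[a_t,b_s]=0$ for $s\ne t$ and that $[a_s,b_s]=K_{\al_s}-K_{\al_s}^{-1}$. Together with Step 1, this shows that adjoining the quadruples $(\al_s,n,a_s,b_s)$ to $\mcS$ gives a Chevalley system $\mcS'$.

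By the first two relations in \eqref{three}, the first legs of the coefficients of $C$ commute with the $b_s$, and their second legs with the $a_s$. These legs have weight zero, so they belong to $Z(\mcS')$ by Lemma \ref{L:sl2}(i). Finally, \eqref{trunc} gives $\Psi\equiv C\Theta_{\mcS'}$ modulo $z^{n+1}$. Hence $\mcS'$ satisfies $(\mathrm H_{n+1})$.

The $\al_i$ of a Chevalley system are distinct weights of $\End V$, so our sequence of systems is eventually constant. Its final term satisfies $(\mathrm H_n)$ for all large $n$, which proves \eqref{fact}.
\end{proof}

The following consequence involves no weights in its hypothesis. The twist which occurs in it is that of \cite{Re}.

\begin{corollary}\label{C:pos}
Let $R(z)$ be a solution such that $R(0)(v_a\ot v_b)=p_{ab}\,v_a\ot v_b$ for some basis $(v_a)$ of $V$ and some real numbers $p_{ab}>0$. Let $\Phi$ act on $v_a\ot v_b$ by $(p_{ba}/p_{ab})^{1/4}$. Then $\Phi R(z)\Phi$ is of the form \eqref{fact}.
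\end{corollary}

\begin{proof}
Setting $w=0$ or $z=0$ in \eqref{YBE} shows that $R_{12}(z)$ commutes with $R_{13}(0)R_{23}(0)$ and $R_{31}(0)R_{32}(0)$, hence with $\Phi_{13}\Phi_{23}$. Since $\Phi_{21}=\Phi^{-1}$, replacing $R$ by $\Phi R\Phi$ multiplies each side of \eqref{YBE} on the left and on the right by $\Phi_{12}\Phi_{13}\Phi_{23}$. So $\Phi R(z)\Phi$ is a solution, whose constant term has entries $(p_{ab}p_{ba})^{1/2}$. Let $\mfa$ be the quotient of $\mathbb R^{\dim V}$ by the radical of the form with matrix $\frac12\log(p_{ab}p_{ba})$, and let the weight of $v_a$ be the image of the $a$-th basis vector. Theorem \ref{T:diag} applies with $\hbar=1$.
\end{proof}

\section{Baxterizations and quantum affine algebras}\label{S:bax}

\subsection{Affine structures}

Let $\mfg$ be a complex simple Lie algebra with simple roots $\al_1,\ldots,\al_n$. Let $\mfa$ be their real span, equipped with a positive definite invariant form which is rational on the roots. Assume that $q$ is not a root of unity and set $U=U_q(\mfg)$, with generators normalized as in \eqref{EF}. Let $V$ be a finite-dimensional $U$-module of type $1$ which has a nonzero weight. Then \eqref{gen} holds, and the $R$-matrix of $V$ is $R_V=D\sum_\nu\Theta_\nu$.

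\begin{definition}
A Baxterization of $V$ is a solution $R(z)$ with $R(0)=R_V$. An affine structure of type $\theta$ on $V$, where $0\neq\theta\in\mfa$, is a pair of nonzero operators $E_0,F_0$ of weights $-\theta,\theta$ such that \eqref{EF} holds for $0\le i,j\le n$, with $\al_0=-\theta$.
\end{definition}

By Lemma \ref{L:sl2}, $\theta$ is dominant. The Cartan matrix of $\al_0,\ldots,\al_n$ is connected and degenerate, so it is that of an affine Lie algebra $\wh\mfg$. By Lemma \ref{L:rad}, an affine structure is the same thing as an extension of $V$ to a level zero module $\wh V$ over the quantum affine algebra $\wh U=U'_q(\wh\mfg)$, with $K_0=K_{-\theta}$. The $R$-matrix of this module in the homogeneous gradation is
\[
R_{\wh V}(z)=D\sum_{\nu\in\Z_{\ge0}^{n+1}}z^{\nu_0}\,\Theta_\nu.
\]
For reasons of weight, each coefficient is a finite sum. This series is the Baxterization given by Jimbo's construction.

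\subsection{Equivalence between Baxterizations and affine structures}

\begin{theorem}\label{T:bax}
The Baxterizations of $V$ are exactly the following series, where $C(z)$ denotes a solution with constant term $1$:
\begin{enumerate}
\item[(i)] $C(z)\,R_V$, where $C(z)$ has coefficients in $\End_U(V)^{\ot2}$;
\item[(ii)] $C(z)\,R_{\wh V}(z^d)$, where $\wh V$ is an affine structure, $d\ge1$, and $C(z)$ has coefficients in $\End_{\wh U}(\wh V)^{\ot2}$.
\end{enumerate}
The two cases are exclusive. In the second, the Baxterization determines $d$, $\theta$ and the tensor $E_0\ot F_0$.
\end{theorem}

\begin{proof}
These series are Baxterizations by the computation \eqref{YPi}. Conversely, let $R(z)$ be a Baxterization.

\medskip
\noindent\textit{Step 1}: Change of gradation.
\medskip

Set $w=0$ in \eqref{YBE} and take the block which maps $V_\mu$ to $V_\mu$ in the third factor. The second legs of $R_V-D$ strictly lower weights, so we find that $R(z)$ commutes with $K_\mu\ot K_\mu$. Hence $R(z)$ has weight zero.

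Let $h$ be the linear form on $\mfa$ with $h(\al_i)=2$ for $1\le i\le n$; it takes integer values on weights. Let $M\ge2$ be its maximum on the weights of $\End V$, and let $N=2M+1$. Define
\[
\wt R(z)=(z^h\ot1)\,R(z^N)\,(z^{-h}\ot1).
\]
As $R(z)$ has weight zero, conjugating \eqref{YBE} by $(zw)^h\ot w^h\ot1$ shows that $\wt R(z)$ satisfies it too. Let $\mcS_0$ be the Chevalley system formed by the generators of $U$, all with degree $2$. Then $\wt R(z)\equiv D\Theta_{\mcS_0}(z)$ modulo $z^{M+1}$. By Theorem \ref{T:diag}, $\wt R=\wt C D\Theta_\mcS$, where we may take $\mcS_{<M+1}=\mcS_0$.

\medskip
\noindent\textit{Step 2}: The system $\mcS$ has at most one index outside $\mcS_0$.
\medskip

If $s$ is such an index, then $-\al_s$ is dominant and nonzero by Lemma \ref{L:sl2}(ii). Since $\mfg$ is simple, two nonzero dominant weights have a strictly positive scalar product. By the same lemma, there cannot be two such indices.

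\medskip
\noindent\textit{Step 3}: Return to the homogeneous gradation.
\medskip

Consider the series of weight zero in which a term $z^ma\ot b$, with $a$ of weight $\al$, occurs only if $m\equiv h(\al)$ modulo $N$. They form a ring $\mathcal B$, closed under the inverses which exist, and containing $D$, $\wt R$ and $\Theta_{\mcS_0}$. If $\mcS=\mcS_0$, then $\wt C\in\mathcal B$. So $\wt C(z)=C(z^N)$ for some solution $C(z)$, and we are in case (i).

Otherwise, label the additional index by $0$; it defines an affine structure. By \eqref{uniq}, $d_0=Nd+h(\al_0)$ for an integer $d$, which is positive because $h(\al_0)<0$. Then $\Theta_\mcS\in\mathcal B$, so again $\wt C(z)=C(z^N)$. The change of gradation takes $R_{\wh V}(z^d)$ to $D\Theta_\mcS(z)$, and we are in case (ii). The last two assertions follow from the uniqueness in Theorem \ref{T:diag}.
\end{proof}

Let $V(\la)$ be the irreducible $U$-module of highest weight $\la\neq0$. A Baxterization of $V(\la)$ is called \emph{trivial} if it is the product of $R_{V(\la)}$ by a scalar series. \emph{Equivalence} of Baxterizations is the relation generated by $R(z)\sim f(z)R(z^d)$, for $f(z)\in1+z\C[[z]]$ and $d\ge1$. By Schur's Lemma, we obtain:

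\begin{corollary}\label{C:bax}
The map $\wh V\mapsto R_{\wh V}(z)$ is a bijection between affine structures on $V(\la)$, up to rescaling of $(E_0,F_0)$, and equivalence classes of non-trivial Baxterizations of $V(\la)$.
\end{corollary}

\section{An application to the irreducible representations of \texorpdfstring{$U_q(\mfg)$}{Uq(g)}}\label{S:irr}

In this section $q$ is transcendental. We follow Bourbaki for the numbering of the fundamental weights $\om_i$ and for the vectors $\eps_i$. In the classical types, we set $\varpi_i=\eps_1+\cdots+\eps_i$.

\subsection{The classification}

The weights of $\End V(\la)$ lie in the root lattice, hence so does the type $\theta$ of an affine structure on $V(\la)$. Let $m_0,\ldots,m_n$ be the coprime positive integers with $\sum m_i\al_i=0$. Then $m_0=1$. Thus $0$ is a node with label $1$ in an affine Dynkin diagram, and its removal leaves a connected diagram. The tables of \cite[\S4.8]{Kac} give, up to diagram automorphisms of $\mfg$, the following possibilities:
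\begin{itemize}
\item $\theta$ is the highest root or the highest short root of $\mfg$;
\item $\theta=2\eps_1$ and $\mfg=\mfso_N$, with $N=3$ or $N\ge5$;
\item $\theta=\om_4$ in type $\ms C_4$, or $\theta=3\om_1$ in type $\ms A_2$.
\end{itemize}

\begin{theorem}\label{T:list}
The module $V(\la)$, $\la\ne0$, has a non-trivial Baxterization of type $\theta$ if and only if, up to a diagram automorphism of $\mfg$, the pair $(\theta,\la)$ appears in the following table, where $k,l\ge0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\mfg&\theta&\wh\mfg&\la\\ \hline
\ms A_n&\text{highest root}&\ms A_n^{(1)}&\text{arbitrary}\\
\ms B_n\ (n\ge2)&\text{highest root}&\ms B_n^{(1)}&k\om_1,\ \ k\om_1+\om_n\\
\ms C_n\ (n\ge3)&\text{highest root}&\ms C_n^{(1)}&k\om_n,\ \ \om_i+k\om_n\ \ (i<n)\\
\ms D_n\ (n\ge4)&\text{highest root}&\ms D_n^{(1)}&k\om_i+l\om_j\ \ (i,j\in\{1,n-1,n\})\\
\ms E_6&\text{highest root}&\ms E_6^{(1)}&k\om_1+l\om_6\\
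\ms E_7&\text{highest root}&\ms E_7^{(1)}&k\om_7\\
\ms F_4&\text{highest root}&\ms F_4^{(1)}&\om_4\\
\ms G_2&\text{highest root}&\ms G_2^{(1)}&\om_1\\ \hline
\ms B_n\ (n\ge2)&\eps_1&\ms D_{n+1}^{(2)}&k\om_n\\
\ms C_n\ (n\ge3)&\eps_1+\eps_2&\ms A_{2n-1}^{(2)}&k\om_1\\ \hline
\mfso_N\ (N=3,\ N\ge5)&2\eps_1&\ms A_{N-1}^{(2)}&\varpi_i\ \ (1\le i<N/2)\\
\ms C_4&\om_4&\ms E_6^{(2)}&\om_2\\
\ms A_2&3\om_1&\ms D_4^{(3)}&\om_1+\om_2
\end{array}
\]
The number of equivalence classes of type $\theta$ is two if $\theta$ is the highest root and $\la$ is not a multiple of a fundamental weight. It is one in all other cases of the table.
\end{theorem}

For example, the natural representations of $\mfso_N$ and $\mfsp_N$, $N\ge5$, have exactly two classes, those which come from the Birman-Murakami-Wenzl algebra. A non-trivial irreducible $U_q(\mfsl_2)$-module has exactly one, except in dimension three, where it has two. The adjoint representation of $U_q(\mfsl_3)$ has four.

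By Corollary \ref{C:bax}, the theorem is a statement about affine structures. We fix $\theta$ for the rest of the paper.

\subsection{Fundamental modules}

For a finite-dimensional $\wh U$-module $W$ and $a\in\C^\times$, let $W(a)$ be the module obtained by replacing $(E_0,F_0)$ by $(aE_0,a^{-1}F_0)$. The convex hull of the weights of $W$ is its \emph{weight polytope}. We use two known results on the fundamental $\wh U$-modules $W_1,\ldots,W_n$.

\begin{theorem}[\cite{CP1,CP3,AK,Kas}]\label{T:fund}
The vertices of the weight polytope of $W_i$ are weights of multiplicity one. Every finite-dimensional simple $\wh U$-module of type $1$ embeds in a product $W_{i_1}(a_1)\ot\cdots\ot W_{i_m}(a_m)$ with the same weight polytope. If that polytope is the one of $W_i$, the module is some $W_i(a)$. If $\wh\mfg$ is untwisted, the pairs $(i_k,a_k)$ are unique up to order.
\end{theorem}

Let $\mcF$ be the following set of weights. For the first ten rows of the table, it consists of the fundamental weights which appear in the row of $\theta$. For the last three rows, it consists of all the weights in the row. If $\theta$ has no row, it is empty.

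\begin{proposition}[\cite{HKOTY,Nak,He1,DK,He2}]\label{P:fund}
The fundamental $\wh U$-modules which are irreducible over $U$ are the modules $V(\la)$ with $\la\in\mcF$.
\end{proposition}

For untwisted $\wh\mfg$, this is read off from the decompositions listed in \cite{HKOTY} and established in \cite{Nak,He1,DK}. For $\wh\mfg$ of type $\ms X^{(r)}$, the character of a fundamental module is the restriction of the character of a fundamental module of type $\ms X^{(1)}$ \cite{He2}. Only the restrictions of minuscule $\ms X$-modules to $\mfg$ then have to be considered. The irreducible ones are the half-spin modules restricted to $\ms B_n$, the module $\C^{2n}$ and its dual restricted to $\ms C_n$, the modules $\La^i\C^N$ with $i\neq N/2$ restricted to $\mfso_N$, and the modules of dimensions $27$ and $8$ restricted to $\ms C_4$ and $\ms A_2$.

The next lemma is also well known; we include its short proof.

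\begin{lemma}\label{L:borel}
A graded subspace $L$ of a finite-dimensional $\wh U$-module which is stable under $E_0,\ldots,E_n$ is a submodule.
\end{lemma}

\begin{proof}
If $\langle\mu,\al_i^\vee\rangle=-k\le0$, then $E_i^k:L_\mu\to L_{s_i\mu}$ is injective. Hence $\sum_\mu(\mu,\al_i)\dim L_\mu\ge0$. Since $\sum m_i\al_i=0$, equality holds for every $i$, and all these maps are bijective. For $y\in L_\mu$, we can therefore find $y'\in L_{\mu-\al_i}$ such that $y-E_iy'$ is killed by $E_i^{k+1}$, hence by $F_i$. By induction, $L$ is spanned by vectors $E_i^py$ with $y\in L$ and $F_iy=0$. So $L$ is stable under $F_i$.
\end{proof}

\subsection{Linked sequences}

Let $V_k=V(\la_k)$, $1\le k\le m$, be modules with affine structures of type $\theta$. Choose highest weight vectors $v_k$ and set $x_k=E_0v_k$; this is nonzero because $(\la_k,\al_0)<0$. Let $\mcC\subset V_1\ot\cdots\ot V_m$ be the $U$-submodule generated by $v=v_1\ot\cdots\ot v_m$. It is irreducible, of highest weight $\La=\sum\la_k$. Let $x^{(k)}$ be the tensor obtained from $v$ by replacing $v_k$ by $x_k$. In $V_1(a_1)\ot\cdots\ot V_m(a_m)$, we have
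\begin{equation}\label{E0}
E_0v=\sum_kc_k\,x^{(k)},\qquad c_k=a_k\,q^{-(\theta,\la_{k+1}+\cdots+\la_m)}.
\end{equation}

\begin{definition}
The sequence $(V_1,\ldots,V_m)$ is linked, with coefficients $c_k\in\C^\times$, if $\sum_kc_kx^{(k)}\in\mcC$.
\end{definition}

We have $\mcC=U^-v$, and $E_0$ commutes with $U^-$. By Lemma \ref{L:borel}, the sequence is therefore linked exactly when $\mcC$ is a $\wh U$-submodule for the corresponding values of the $a_k$.

\begin{lemma}\label{L:link}
\begin{enumerate}
\item[(i)] Deleting $V_p$ from a linked sequence gives a linked sequence, with coefficients $c_k$ for $k<p$ and $q^{(\theta,\la_p)}c_k$ for $k>p$.
\item[(ii)] If $m=2$, neither $x^{(1)}$ nor $x^{(2)}$ belongs to $\mcC$. Hence the ratio $c_2/c_1$ of a linked pair is unique.
\item[(iii)] The reverse of a linked sequence of fundamental modules is linked.
\item[(iv)] Every affine structure on $V(\la)$ comes from a linked sequence of fundamental modules with $\la_k\in\mcF$ and $\sum\la_k=\la$. The sequence determines the affine structure up to rescaling.
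\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\sum c_kx^{(k)}=uv$ with $u\in U^-$, and extract the coefficient of $v_p$ in the $p$-th factor. By \eqref{cop}, the result is obtained by applying $u$ to the shorter tensor $\bigotimes_{k\ne p}v_k$ and multiplying each component by $q^{-(\ga,\la_p)}$, where $\ga$ is the weight removed from the factors $k>p$. This gives (i).

(ii) Both $E_0\ot K_0$ and $1\ot E_0$ commute with the action of $U^-$. If $x^{(2)}\in\mcC$, then $\mcC$ is stable under $1\ot E_0$. The space of $y\in V_2$ with $v_1\ot y\in\mcC$ is then stable under $E_0,\ldots,E_n$, so it equals $V_2$ by Lemma \ref{L:borel}. As $v_1\ot V_2$ generates $V_1\ot V_2$ over $U^-$, we get $\mcC=V_1\ot V_2$. This is impossible, since $\mfg$ is simple and $\la_1,\la_2\neq0$. The vector $x^{(1)}$ is treated in the same way.

(iii) Choose an automorphism of the field $\C$ sending $q^t$ to $q^{-t}$ for all $t\in\Q$. Twisting the scalars of a module $W$ by this automorphism and changing the sign of the $F_i$ gives a module $\overline W$ with the same weights. By \eqref{cop}, $D$ followed by the flip is an isomorphism $\overline{W\ot W'}\to\overline{W'}\ot\overline W$. It remains to note that $\overline{W_i(a)}$ is some $W_i(b)$, by Theorem \ref{T:fund}.

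(iv) Embed the module in a product as in Theorem \ref{T:fund}. Maximizing a generic linear form which is positive on $\al_1,\ldots,\al_n$ shows that its highest weight vector is a product $v_1\ot\cdots\ot v_m$ of $U$-highest weight vectors. The vector \eqref{E0} lies in $Uv\subset\bigotimes_kUv_k$, so $E_0v_k\in Uv_k$ for each $k$. By Lemma \ref{L:borel}, each factor equals $Uv_k$, and Proposition \ref{P:fund} applies. By (i) and (ii), the sequence determines the ratios $a_{k+1}/a_k$.
\end{proof}

Set $c(\nu)=(\nu,\nu+2\rho)$, where $\rho$ is the half-sum of the positive roots.

\begin{lemma}\label{L:cas}
Let $(V_1,V_2)$ be a linked pair of fundamental modules. Let $r$ be its ratio and let $r'$ be the ratio of $(V_2,V_1)$. If $x^{(2)}$ has a nonzero component of type $V(\nu)$, with $\nu\neq\La$, then
\[
rr'=q^{(\theta,\La)+c(\nu)-c(\La)}.
\]
In particular, $c(\nu)$ is the same for all such $\nu$.
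\end{lemma}

\begin{proof}
Let $\sigma$ be the braiding of $U$-modules. Since the first legs of $\Theta_\nu$ are raising operators,
\[
\sigma(v_1\ot x_2)=q^{(\la_1,\la_2-\theta)}x_2\ot v_1,\qquad\sigma(v_2\ot x_1)=q^{(\la_2,\la_1-\theta)}x_1\ot v_2.
\]
Modulo the components of highest weight $\La$, we have $x_2\ot v_1\equiv-r'v_2\ot x_1$ and $x_1\ot v_2\equiv-rv_1\ot x_2$. Hence
\[
\sigma^2x^{(2)}\equiv rr'q^{2(\la_1,\la_2)-(\theta,\La)}x^{(2)}\pmod\mcC.
\]
On the other hand, $\sigma^2$ acts on $V(\nu)$ by $q^{c(\nu)-c(\la_1)-c(\la_2)}=q^{c(\nu)-c(\La)+2(\la_1,\la_2)}$.
\end{proof}

Tensor product multiplicities for $U$ are those for $\mfg$. We shall use the formula of \cite{PRV}: for dominant $\la$ and $\la+\mu$ and a finite-dimensional $\mfg$-module $L$,
\begin{equation}\label{PRV}
[V(\la)\ot L:V(\la+\mu)]=\dim\big\{y\in L_\mu:\ e_p^{\langle\la,\al_p^\vee\rangle+1}y=0\ \text{ for }1\le p\le n\big\},
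\end{equation}
where the $e_p$ now denote the Chevalley generators of $\mfg$. In particular, this multiplicity is $1$ if $L$ is irreducible and $\mu$ is one of its extremal weights.

\begin{lemma}\label{L:no}
The following pairs of fundamental modules are not linked:
\begin{enumerate}
\item[(I)] $V(\varpi_j),V(\varpi_i)$ with $i\le j<N/2$, when $\mfg=\mfso_N$ or $\mfsp_N$ and $\theta=2\eps_1$;
\item[(II)] $V(\la),V(\la)$, when $(\mfg,\theta,\la)$ is as in the first three columns below.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c||c|c|c}
\mfg&\theta&\la&\la-\theta&\mu&\mu'\\ \hline
\ms B_n&\eps_1+\eps_2&\om_n&\om_n-\eps_1-\eps_2&\om_n-\eps_{n-1}-\eps_n&\la-\al_n\\
\ms F_4&\om_1&\om_4&-\al_1-\al_2-\al_3&\al_1+\al_2+\al_3&\la-\al_4\\
\ms G_2&\om_2&\om_1&-\al_1-\al_2&0&\la-\al_1\\
\ms C_4&\om_4&\om_2&-\eps_3-\eps_4&\eps_3+\eps_4&\la-\al_2\\
\ms A_2&3\om_1&\om_1+\om_2&-\al_1&0&\la-\al_2
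\end{array}
\]
\end{lemma}

\begin{proof}
Call a weight $\mu\neq\la_2$ of $U^+x_2$ \emph{visible} if $\la_1+\mu$ is dominant and $V(\la_1+\mu)$ has multiplicity $\dim(V_2)_\mu$ in $V_1\ot V_2$. Since $V_1\ot V_2=U^-(v_1\ot V_2)$, restriction gives an injection
\[
\Hom_U\big(V_1\ot V_2,V(\la_1+\mu)\big)\longrightarrow\big(v_1\ot(V_2)_\mu\big)^*,
\]
which is bijective if $\mu$ is visible. As $U^+x^{(2)}=v_1\ot U^+x_2$, the vector $x^{(2)}$ then has a nonzero component of type $V(\la_1+\mu)$. The function $c$ is strictly increasing on dominant weights for the dominance order. By Lemma \ref{L:cas}, it is thus enough to find two visible weights $\mu<\mu'$.

To produce weights of $U^+x_2$, we start from $\la_2-\theta$ and use the following rule: if $\ga$ is such a weight and $\langle\ga,\al_p^\vee\rangle=-t<0$, then so are $\ga+\al_p,\ldots,\ga+t\al_p$.

\smallskip
\noindent\textit{Case I.} The indices $1,\ldots,i-1$ lead from $\varpi_i-2\eps_1$ to $\varpi_{i-1}-\eps_i$. The indices $p\ge i$ then lead to
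\[
\mu=\varpi_{i-1}-\eps_j\quad\text{and}\quad\mu'=\varpi_{i-1}+\eps_{j+1},
\]
where $\eps_{n+1}=0$ if $N=2n+1$. Both $\varpi_j+\mu$ and $\varpi_j+\mu'$ are dominant. The weights $\mu,\mu'$ are extremal, hence visible, except for $\mu'=\varpi_{i-1}$ when $N=2n+1$ and $j=n$. The corresponding weight space of $\La^i\C^N$ is a line killed by $e_1,\ldots,e_{n-1}$ and $e_n^2$, so this weight is visible too, by \eqref{PRV}.

\smallskip
\noindent\textit{Case II.} The rule leads from $\la-\theta$ to the weights $\mu$ and $\mu'$ in the table. For $\mu$, one uses the indices $p<n$ in type $\ms B_n$, and the sequences of indices $(1,2,3,2,1)$, $(2,1)$, $(4,3,4)$, $(1)$ in the other four rows. Continuing towards $\la$ gives $\mu'$. The sums $\la+\mu$ and $\la+\mu'$ are dominant, and the nonzero weights among $\mu,\mu'$ are extremal. The zero weight is visible as well: its multiplicity in $V(\la)$ and the multiplicity of $V(\la)$ in $V(\la)^{\ot2}$ are both $1$ in type $\ms G_2$ and both $2$ in type $\ms A_2$.
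\end{proof}

Let $\be_{ij}$ be the sum of the simple roots along the path from $i$ to $j$ in the Dynkin diagram of $\mfg$, endpoints included.

\begin{lemma}\label{L:yes}
Suppose that $\theta$ is a root, that $\la_1=k\om_i$ and $\la_2=l\om_j$ with $k,l\ge1$, and that $\La=\la_1+\la_2$ appears in the row of $\theta$ in Theorem \ref{T:list}. Then $(V_1,V_2)$ is linked, and $x^{(2)}$ has a nonzero component of type $V(\La-\be_{ij})$.
\end{lemma}

\begin{proof}
Set $Q=(V_1\ot V_2)/\mcC$. The operators $E_0\ot K_0$ and $1\ot E_0$ induce two maps $\mcC\to Q$, which are nonzero by Lemma \ref{L:link}(ii). By \eqref{ad}, they are lowest weight vectors of weight $-\theta$ in $\Hom(\mcC,Q)$. The space of such vectors has the dimension of $\Hom_U(V(\theta)\ot\mcC,Q)$. It therefore suffices to show that $V(\La-\be_{ij})$ is the only possible common constituent of $V(\theta)\ot\mcC$ and $Q$, and that it occurs at most once in each. Indeed, the two maps are then proportional, which gives both assertions.

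Let $V(\La-\ga)$ be a common constituent. Then $\ga$ is a positive root. It involves both $\al_i$ and $\al_j$, because $\la_1-\ga$ is a weight of $V_1$ and $\la_2-\ga$ is a weight of $V_2$. By \eqref{PRV}, the line $V(\theta)_{-\ga}$ is killed by $e_p$ for all $p\neq i,j$.

Suppose first that $\al_i$ and $\al_j$ have coefficient $1$ in $\theta$. The spaces $V(\theta)_{-\ga}$ with $\ga$ involving both roots then make up the irreducible module generated by the lowest weight vector over the Levi subalgebra with simple roots $\al_p$, $p\neq i,j$. Its highest weight is $-\be_{ij}$, so $\ga=\be_{ij}$.

Two cases remain, in both of which $\theta$ is the highest root. In type $\ms B_n$ with $\La=k\om_1+\om_n$, the root $\ga$ is $\eps_1$ or $\eps_1+\eps_b$, and $\La-\ga$ is dominant only for $\ga=\eps_1=\be_{1n}$. In type $\ms C_n$ with $\La=\om_i+l\om_n$ and $i<n$, the condition on the $e_p$ leaves $\ga=\eps_i+\eps_n=\be_{in}$ and $\ga=2\eps_i$, and $\La-2\eps_i$ is not dominant.

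Finally, the two multiplicities are bounded by $\dim V(\theta)_{-\be_{ij}}$ and by $\dim V(k\om_i)_{k\om_i-\be_{ij}}$. Both dimensions are at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:list}}

\noindent\textit{Step 1}: Every weight in the table carries an affine structure.
\medskip

For $\la\in\mcF$, this is Proposition \ref{P:fund}. For the first row, it follows from Jimbo's evaluation homomorphism \cite{Ji1}. In the other rows, Lemma \ref{L:yes} gives the weights $k\om_i$ by induction on $k$, and then the weights $k\om_i+l\om_j$.

\medskip
\noindent\textit{Step 2}: No other weight carries one.
\medskip

By Lemma \ref{L:link}, $\la$ is a sum of elements of $\mcF$, any two of which are linked in both orders. Lemma \ref{L:no} then leaves only the weights in the table and, in the row of $\ms D_n^{(1)}$, the weights which involve all three of $\om_1,\om_{n-1},\om_n$.

To exclude the latter, let $\theta$ be the highest root of any $\mfg$. After replacing $q$ by a rational power, we may assume that $(\theta,\theta)=2$. Then $(\theta,\om_i)=1$ for $\om_i\in\mcF$. If $(V(\om_i),V(\om_j))$ is linked, denote its ratio by $r_{ij}$. Lemmas \ref{L:cas} and \ref{L:yes} give
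\begin{equation}\label{rr}
r_{ij}r_{ji}=q^{-2-\ell_{ij}},\qquad\text{where}\quad\ell_{ij}=2(\om_i+\om_j+\rho,\be_{ij})-(\be_{ij},\be_{ij})-4.
\end{equation}
In the simply laced types, $\ell_{ij}$ is twice the distance from $i$ to $j$. In the other types, $\ell_{ii}=0$ if $\al_i$ is long, while $\ell_{1n}=2n-3$ in type $\ms B_n$ and $\ell_{in}=n-i$ in type $\ms C_n$.

Suppose that $\om_i,\om_j,\om_p$ occur in this order in a linked sequence. By Lemma \ref{L:link}(i), $r_{ip}=q\,r_{ij}r_{jp}$. The reverse sequence gives $r_{pi}=q\,r_{pj}r_{ji}$. Multiplying these equalities and using \eqref{rr}, we obtain
\begin{equation}\label{add}
\ell_{ip}=\ell_{ij}+\ell_{jp}.
\end{equation}
In type $\ms D_n$, none of the nodes $1,n-1,n$ lies on the path joining the other two. So they cannot all occur.

\medskip
\noindent\textit{Step 3}: The number of affine structures.
\medskip

If $\theta$ is not the highest root, or if $\la$ is a multiple of a fundamental weight, then only one linked sequence has sum $\la$. The affine structure is then unique up to rescaling, by Lemma \ref{L:link}(iv).

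In the remaining cases, \eqref{add} shows that equal terms of a linked sequence form consecutive blocks and that, in type $\ms A_n$, the sequence is monotone. There are thus two possible sequences, each the reverse of the other. Both are linked, by Step 1 and Lemma \ref{L:link}(iii). We have to see that they give different structures.

Let $(\om_{i_1},\ldots,\om_{i_m})$ be one of them, with parameters $a_k$, and let $b_k$ be the parameter of the same factor in the reverse sequence. By \eqref{E0}, $r_{i_ki_{k+1}}=qa_{k+1}/a_k$ and $r_{i_{k+1}i_k}=qb_k/b_{k+1}$. Hence, by \eqref{rr}, $a_k/b_k=t\,q^{-s_k}$ for some $t\in\C^\times$ and some integers $s_k$ with
\[
s_{k+1}-s_k=4+\ell_{i_ki_{k+1}}>0.
\]
If the two modules were isomorphic for some choice of rescalings, Theorem \ref{T:fund} would show that the product of the $a_k/b_k$ over each block is $1$. As $q$ is not a root of unity, the mean of the $s_k$ would then be the same on all blocks. This is impossible, because the $s_k$ increase strictly and there are at least two blocks. \qed

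\end{document}
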